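\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newenvironment{main}[1]{\par\medskip\noindent{\bf #1: }\itshape}{\par\medskip}
\newcommand{\Ssect}[2]{\subsection{\textsc{#1}}\label{#2}\leavevmode\par\smallskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\ch}{ch}
\newcommand{\EExt}{\mathcal{E}xt}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kl}{\mathcal L}
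\newcommand{\ko}{\mathcal O}
\newcommand{\kv}{\mathcal V}
\newcommand{\ky}{\mathcal Y}
\newcommand{\kz}{\mathcal Z}
\newcommand{\bT}{\mathbf T}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\begin{document}

\title[Compact fine moduli spaces of one-dimensional sheaves]
{Compact fine moduli spaces of one-dimensional sheaves on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the compact fine moduli spaces of simple one-dimensional sheaves on a
del Pezzo surface, for every curve class and every Euler characteristic. The
supports of the sheaves may be reducible and non-reduced, and neither stability nor
projectivity is assumed. These moduli spaces correspond to the integer solutions of
an explicit finite system of conditions. On the projective plane the only ones are
the moduli spaces of stable sheaves studied by Le Potier. On every other del Pezzo
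surface there are classes for which the number of non-projective ones is at least
exponential in the degree. All the moduli spaces with given invariants have the same
Betti numbers. The construction is valid on any projective scheme. It extends to
non-reduced curves and to arbitrary rank the non-linear stability conditions known
for compactified Jacobians of reduced curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A \emph{compact moduli space} of simple sheaves on a complex projective scheme $X$
is a non-empty open subspace, proper over $\C$, of the algebraic space of simple
sheaves on $X$ constructed by Altman and Kleiman \cite{AK}. It is \emph{fine} if it
carries a universal sheaf. The classical examples are Simpson's moduli spaces
\cite{Si}, when all semi-stable sheaves are stable. For sheaves of dimension 1 on
$\P^2$ they were studied by Le Potier \cite{LP}.

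Fine moduli spaces which contain unstable sheaves were investigated by Dr\'ezet
in \cite{Dr1}. In the introduction of \cite{Dr2} he raises the problem of finding
fine moduli spaces of one-dimensional sheaves on surfaces other than the classical
ones, and suggests that sheaves on non-reduced curves should matter for it. We solve
this problem for compact moduli spaces of simple sheaves on del Pezzo surfaces.

The corresponding problem on curves has been treated:
\begin{enumerate}
\item[--] for sheaves of any rank on a smooth curve, where no new compact moduli
space appears, in \cite{WZ}, \cite{FHWZ};
\item[--] for sheaves of rank 1 on a nodal curve, where the smoothable compactified
Jacobians are classified by \emph{V-stability conditions}, in \cite{PT}, \cite{Vi},
\cite{FPV2};
\item[--] for sheaves of rank 1 on families of reduced curves, where V-stability
conditions are shown to define compactified Jacobians, in \cite{FPV1}.
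\end{enumerate}
The idea of replacing a polarization by a function which is only additive up to
rounding is taken from \cite{PT}, \cite{Vi}, \cite{FPV1}. These papers work with the
finite set of subcurves of a reduced curve. A complete linear system on a surface
usually contains multiple curves, on which a sheaf can have infinitely many
saturated subsheaves. So both the construction and the classification need other
arguments.

\medskip

\noindent{\bf Notations: } For a coherent sheaf $F$ of dimension at most 1, $c(F)$
is the numerical class of its 1-cycle, and $(c(F),\chi(F))$ are the \emph{invariants}
of $F$. We write $\gamma<\beta$ if $\gamma$ and $\beta-\gamma$ are classes of non-zero
effective 1-cycles.

\Ssect{Construction of compact moduli spaces}{i1}

Let $X$ be a projective scheme, $\beta\neq0$ an effective class and $\chi$ an
integer. Let $\Phi$ be the finite set of classes $\gamma<\beta$ of simple sheaves.
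A \emph{decomposition} of a class is an expression of it as a sum of elements of
$\Phi$, repetitions being allowed. A function $p:\Phi\to\Z$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $p(\gamma)\leq\sum p(\gamma_i)$ for every $\gamma\in\Phi$ and every
decomposition $\gamma=\sum\gamma_i$;
\item[(A2)] $\sum\big(p(\gamma_i)-1\big)<\chi<\sum p(\gamma_i)$ for every
decomposition $\beta=\sum\gamma_i$.
\end{itemize}
We extend $p$ to all classes $\delta<\beta$ by taking for $p(\delta)$ the minimum
of $\sum p(\delta_i)$ over the decompositions of $\delta$.

A pure sheaf $E$ with invariants $(\beta,\chi)$ is \emph{$p$-stable} if
$\chi(Q)\geq p(c(Q))$ for every quotient $Q$ of $E$ with $c(Q)\in\Phi$. In
\ref{proper} we prove

\begin{main}{Theorem A}
Let $p$ be admissible. Every non-zero morphism between $p$-stable sheaves is an
isomorphism. The $p$-stable sheaves form an open subspace $M(p)$ of the space of
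simple sheaves, and $M(p)$ is proper.
\end{main}

The Simpson spaces are obtained when $p$ is the round-up of a linear form
(cf.\ \ref{linear}).

\Ssect{Classification on del Pezzo surfaces}{i2}

Let $S$ be a smooth del Pezzo surface. A class is \emph{integral} if it is the class
of an integral curve. These are exactly the classes of simple one-dimensional
sheaves (cf.\ \ref{simple}). So we suppose that $\beta$ is integral, and $\Phi$ is
the set of integral classes $\gamma<\beta$. We call $\gamma\in\Phi$
\emph{elementary} if $\beta-\gamma\in\Phi$. An admissible function is
\emph{normalized} if
\begin{itemize}
\item[(A3)] $p(\gamma)+p(\beta-\gamma)=\chi+1$ for every $\gamma\in\Phi$.
\end{itemize}
For elementary $\gamma$ this equality follows from (A2). Our main result is proved
in \ref{endB}.

\begin{main}{Theorem B}
The map $p\mapsto M(p)$ is a bijection from the set of normalized admissible
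functions onto the set of compact moduli spaces of simple sheaves on $S$ with
invariants $(\beta,\chi)$. These spaces are fine, smooth and irreducible, of
dimension $\beta^2+1$. Two admissible functions define the same space if and only if
they agree on the elementary classes.
\end{main}

For the plane the conditions can be solved, and we obtain in \ref{plane}

\begin{main}{Corollary C}
There is a compact moduli space of simple one-dimensional sheaves of degree $d$ and
Euler characteristic $\chi$ on $\P^2$ if and only if $d$ and $\chi$ are coprime. It
is then unique, and it is the moduli space of stable sheaves.
\end{main}

\Ssect{The new moduli spaces}{i3}

The next two results are proved in \ref{projectivity}, \ref{betti} and
\ref{examples}.

\begin{main}{Theorem D}
1 -- All compact moduli spaces of simple sheaves on $S$ with invariants
$(\beta,\chi)$ have the same Betti numbers.

2 -- Suppose that $\gamma\cdot(\beta-\gamma)\geq2$ for every elementary class
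$\gamma$. Then such a space is projective if and only if it is obtained from a
Simpson space by tensoring with a line bundle on $S$.
\end{main}

\begin{main}{Theorem E}
Suppose that $S$ has Picard number $\rho\geq2$. Let $\xi$ be a primitive class
orthogonal to $K_S$. There is a constant $c>0$ such that, for $n\gg0$, at least
$2^{cn^{\rho-1}}$ of the compact fine moduli spaces with invariants
$(-2nK_S+\xi,\,2)$ are not projective.
\end{main}

Here moduli spaces are counted as sets of sheaves. An explicit non-projective one,
of dimension 51, is given on $\P^1\times\P^1$.

\Ssect{The role of non-reduced curves}{i4}

The proof of Theorem B shows that a compact moduli space on a del Pezzo surface is
determined by those of its sheaves which lie on reduced curves with two smooth
components. So multiple curves give no additional choice on these surfaces. On other
surfaces they do, in accordance with the suggestion made in \cite{Dr2}. In
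\ref{double} we give an elementary example of a projective moduli space of sheaves
on a double curve, none of which is $p$-stable for any admissible $p$.

\Ssect{Questions}{i5}

\noindent\emph{Non-simple sheaves --} We only treat simple sheaves. When $d$ and
$\chi$ are not coprime, is the semi-stable locus the only non-empty open substack of
pure sheaves on $\P^2$ with a proper good moduli space?

\smallskip

\noindent\emph{K3 surfaces --} Theorem A applies to them, but our proof of Theorem B
does not, because a simple sheaf need not deform to a sheaf with integral support.
Is every compact moduli space of one-dimensional sheaves on a K3 surface defined by
numerical inequalities?

\Ssect{Plan of the following chapters}{i6}

Chapter \ref{prelim} collects facts about curves on del Pezzo surfaces and about
extensions. Chapter \ref{constr} contains the proof of Theorem A. In Chapter
\ref{generic} we describe the generic pure sheaves on a del Pezzo surface; this is
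what controls the sheaves on non-reduced curves. Theorem B is proved in Chapter
\ref{classif}, and the other results in Chapter \ref{appl}.

\section{Preliminaries}\label{prelim}

\Ssect{Definitions and notations}{nota}

The base field is $\C$. Sheaves on $X$ are coherent of dimension at most 1, and
\emph{pure} means pure of dimension 1. We have
$\chi(F\otimes L)=\chi(F)+L\cdot c(F)$ for every line bundle $L$, so the invariants
are locally constant in flat families. Degrees are taken with respect to a fixed
ample line bundle.

A simple sheaf $F$ of dimension 1 is pure. Indeed, if it contained the structure
sheaf $\C_x$ of a point, a composition $F\to\C_x\to F$ would be a non-scalar
endomorphism.

We say that $F$ is a \emph{limit} of sheaves of a certain kind if every open
substack of the stack of sheaves which contains $F$ contains a sheaf of this kind.
This relation is transitive.

On a smooth surface a pure sheaf $F$ has a locally free resolution of length 1. Its
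determinant defines an effective divisor $\sigma(F)$ of class $c(F)$, the
\emph{support} of $F$. This construction works in families.

\Ssect{Curves on del Pezzo surfaces}{curves}

Let $S$ be a del Pezzo surface and $K=K_S$. We use the following standard facts
(for base points, cf.\ \cite{Ha}). An integral curve is either nef or
\emph{exceptional}, that is, a $(-1)$-curve. A non-zero nef class has positive square
or is a multiple of a \emph{conic class}, the class of the fibres of a conic bundle
$S\to\P^1$. If $\gamma$ is a conic class or a nef class of positive square, then
$\dim|\gamma|\geq1$ and the general member of $|\gamma|$ is smooth and irreducible.
If moreover $-K\cdot\gamma\geq2$, then $|\gamma|$ has no base point.

In particular, for every pure sheaf $F$, a general anticanonical curve gives a strict
inclusion
\begin{equation}\label{FK}
F\otimes K\subset F .
\end{equation}
If $F$ is simple, it follows by Serre duality that $\Ext^2(F,F)=0$. So the space of
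simple sheaves is smooth at $F$, of dimension $c(F)^2+1$.

\begin{lemm}\label{conn}
1 -- If $\beta$ is integral and $\gamma<\beta$, then $\gamma\cdot(\beta-\gamma)>0$.

2 -- If $\gamma$, $\gamma'$ are integral and $\gamma\cdot\gamma'>0$, then
$\gamma+\gamma'$ is integral.
\end{lemm}

\begin{proof}
For $\beta^2>0$, assertion 1 is the numerical connectedness of nef and big divisors.
A conic class can only split as the sum of the two components of a singular fibre,
and an exceptional class does not split.

In 2, the class $\gamma+\gamma'$ has non-negative intersection with $\gamma$ and
$\gamma'$, so it is nef. Its square is positive unless $\gamma$, $\gamma'$ are
exceptional and $\gamma\cdot\gamma'=1$. In that case it is a conic class.
\end{proof}

\Ssect{Deformations of extensions}{ext}

On a smooth projective surface, consider a filtration
$0=E_0\subset\cdots\subset E_r=E$ with pure non-zero factors $F_i=E_i/E_{i-1}$. We
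call it \emph{free} if $\Ext^2(F_j,F_i)=0$ for $i<j$. For $r=2$ we speak of a
\emph{free sequence} $0\to F_1\to E\to F_2\to0$. By Serre duality, a sequence is free
if $\sigma(F_1)$ and $\sigma(F_2)$ have no common component.

\begin{lemm}\label{lift}
Let $\kv$ be an open substack containing a sheaf $E$ with a free filtration as above.
Then every $(F'_1,\dots,F'_r)$ in some open neighbourhood of $(F_1,\dots,F_r)$ is the
sequence of factors of a free filtration of a sheaf of $\kv$.
\end{lemm}

\begin{proof}
Take a smooth affine chart $(T,0)$ of the product of the stacks at $(F_1,\dots,F_r)$,
with families $\kf_i$. Suppose that $E_{j-1}$ has been extended to a family
$\ke_{j-1}$ over $T$. The groups $\Ext^*(\kf_{j},\ke_{j-1})$ are computed, compatibly
with base change, by a finite complex of vector bundles on $T$. Since
$\Ext^2(F_j,E_{j-1})=0$, after shrinking $T$ this complex can be chosen to end in
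degree 1. So the class of $E_j$ extends, and this gives $\ke_j$. The points of $T$
where $\ke_r$ lies in $\kv$ and its filtration is free form an open set. The image of
this set is the required neighbourhood.
\end{proof}

\Ssect{Sheaves on curves with two components}{two}

Let $C$, $D$ be distinct smooth irreducible curves on a smooth projective surface.
Let $Z=C\cap D$, and suppose that its length $n=C\cdot D$ is positive. We do not
assume that $Z$ is reduced. A pure sheaf $E$ with support $Y=C+D$ lies in two
canonical exact sequences
\[0\to A\to E\to B\to0,\qquad 0\to B'\to E\to A'\to0,\]
where $A$, $A'$ are line bundles on $C$ and $B$, $B'$ are line bundles on $D$. Put
\[a(E)=\chi(A),\qquad a'(E)=\chi(A')-n .\]
By the properness of Quot schemes, $a$ is upper semicontinuous and $a'$ is lower
semicontinuous in families of such sheaves.

The sheaf $\EExt^1(B,A)$ is an invertible $\ko_Z$-module, and $\Ext^1(B,A)$ is its
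space of sections. Let $\epsilon$ be the class of the first sequence. The subsheaf
$B'\subset B$ is the largest one over which this sequence splits, so $B/B'$ is
isomorphic to $\ko_Z\epsilon$. Hence
\begin{equation}\label{length}
\chi(A')-\chi(A)=\operatorname{length}(\ko_Z\epsilon).
\end{equation}
Thus $a'(E)\leq a(E)$. Equality holds if and only if $\epsilon$ is a generator, that
is, if and only if $E$ is a line bundle on $Y$. The common value is then called the
\emph{type} of $E$.

\begin{lemm}\label{types}
If $a'(E)\leq k\leq a(E)$, then $E$ is a limit of line bundles of type $k$ on $Y$.
\end{lemm}

\begin{proof}
The ring $\ko_Z$ is a product of rings $\C[x]/(x^j)$. So $\epsilon$ is a limit of
classes generating a submodule of any prescribed length between that of
$\ko_Z\epsilon$ and $n$. By \eqref{length} we may therefore suppose that $a'(E)=k$.
It remains to deform the class of the second sequence to a generator.
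\end{proof}

\section{Stability defined by an admissible function}\label{constr}

In this chapter $X$ is any projective scheme, and $p$ is an admissible function for
$(\beta,\chi)$.

\Ssect{The canonical subsheaf}{torsion}

Call a sheaf $Q$ \emph{negative} if it is simple, $c(Q)\in\Phi$ and
$\chi(Q)<p(c(Q))$. Let $\bT_0$ be the class of sheaves $A$ with $c(A)=0$ or
$c(A)<\beta$ which have no negative quotient. Let $\bT$ be the class of sheaves, with
arbitrary invariants, which have a finite filtration with factors in $\bT_0$.

The class $\bT$ is closed under quotients and extensions. So every sheaf $A$ has a
largest subsheaf $\tau(A)$ belonging to $\bT$. It is functorial in $A$, and
$\tau(A/\tau(A))=0$. Let $\bF$ be the class of sheaves with $\tau=0$. It is closed
under subsheaves, its non-zero members are pure, and $\Hom(\bT,\bF)=0$.

The next lemma rests on the familiar fact that the objects of a torsion class are
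filtered by simple ones (``bricks'', cf.\ \cite{DIRRT}).

\begin{lemm}\label{bounds}
1 -- If $A\in\bT$ has dimension 1, there is a decomposition $c(A)=\sum\gamma_i$ with
$\chi(A)\geq\sum p(\gamma_i)$. In particular $\chi(A)\geq p(c(A))$ if $c(A)<\beta$,
and $\chi(A)>\chi$ if $c(A)=\beta$.

2 -- If $A\in\bF$ and $c(A)<\beta$, there is a decomposition $c(A)=\sum\gamma_i$ with
$\chi(A)\leq\sum(p(\gamma_i)-1)$.
\end{lemm}

\begin{proof}
We use induction on the degree. In 1 we may suppose that $A$ is in $\bT_0$ and is
pure. If $A$ is simple, it is not negative and the assertion holds. Otherwise $A$ has
an endomorphism which is neither zero nor injective. Let $I$ be its image. Then $I$
and $A/I$ are quotients of $A$, hence belong to $\bT_0$, and both have positive degree
smaller than that of $A$. We apply the induction hypothesis to them.

In 2 the sheaf $A$ is not in $\bT_0$, so it has a negative quotient. We apply the
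induction hypothesis to the kernel, if it is not zero.
\end{proof}

\begin{prop}\label{equiv}
For a pure sheaf $E$ with invariants $(\beta,\chi)$ the following properties are
equivalent:
\begin{itemize}
\item[(i)] $E$ is $p$-stable.
\item[(ii)] Every quotient $Q$ of $E$ with $c(Q)<\beta$ belongs to $\bT$.
\item[(iii)] $E$ belongs to $\bF$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (i) implies (ii), and the converse follows from Lemma \ref{bounds}, 1.

Suppose that (ii) holds and $\tau(E)\neq0$. Then $E/\tau(E)\in\bT$, so $E\in\bT$.
This contradicts Lemma \ref{bounds}, 1.

Suppose that (iii) holds and (ii) fails. Then $E$ has a negative quotient, whose
kernel belongs to $\bF$. Lemma \ref{bounds}, 2 gives a decomposition of $\beta$ with
$\chi\leq\sum(p(\gamma_i)-1)$. This contradicts (A2).
\end{proof}

\begin{coro}\label{hom}
A non-zero morphism between $p$-stable sheaves is an isomorphism.
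\end{coro}

\begin{proof}
The image belongs to $\bF$, hence not to $\bT$. So its class is $\beta$, and the
morphism is injective. The two sheaves have the same Euler characteristic, so it is
surjective.
\end{proof}

\Ssect{Properness}{proper}

Limits are usually found by Langton's elementary modifications \cite{La}, as in
\cite{Es}, \cite{FPV1}. Here there is no slope to make the process stop. We perform
all the modifications at once, by applying $\tau$ to the infinitesimal neighbourhoods
of the special fibre. These are sheaves on multiple curves of unbounded multiplicity.

\begin{theo}\label{thA}
The $p$-stable sheaves form an open subspace $M(p)$ of the space of simple sheaves,
and $M(p)$ is proper.
\end{theo}

\begin{proof}
\textsc{Step 1 -- }\emph{Openness, boundedness and separation.}

The $p$-stable sheaves are simple by Corollary \ref{hom}. The slopes of their
quotients are bounded below by Proposition \ref{equiv} and Lemma \ref{bounds}. So
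they form a bounded family (\cite{HL}, Theorem 3.3.7).

Purity is an open condition, and $p$-stability can be tested on pure quotients. In a
bounded family, the pure quotients which violate it are bounded, by Grothendieck's
lemma (\cite{HL}, Lemma 1.7.9). They are therefore parametrized by points of finitely
many connected components of a relative Quot scheme, and every point of these
components violates $p$-stability. Hence $p$-stability is open.

So $M(p)$ is of finite type over $\C$, and the valuative criteria need only be checked
for $R=\C[[t]]$. Since the Brauer groups of $R$ and $\C((t))$ vanish, the points of
$M(p)$ over these rings come from sheaves. Consider two families of $p$-stable sheaves
over $R$ with isomorphic generic fibres. After multiplication by a power of $t$, the
isomorphism extends to a morphism which is non-zero on the special fibres. It is an
isomorphism by Corollary \ref{hom}. So $M(p)$ is separated.

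\smallskip

\textsc{Step 2 -- }\emph{Construction of a subfamily.}

Let $\ke$ be an $R$-flat coherent sheaf on $X_R$ whose generic fibre is a point of
$M(p)$. We regard $\ke_n=\ke/t^n\ke$ as a sheaf on $X$, and put $T_n=\tau(\ke_n)$. By
functoriality $T_n$ is an $R$-submodule, and $T_{n+1}$ is mapped to $T_n$.

Fix $j$. The images of the $T_n$ in $\ke_j$, for $n\geq j$, form a decreasing sequence
of sheaves of $\bT$. Their class is eventually constant. Their Euler characteristic is
then non-increasing, and it is bounded below by Lemma \ref{bounds}. So the sequence is
stationary. Let $A_j\in\bT$ be its final value.

The maps $A_{j+1}\to A_j$ are surjective. By Grothendieck's existence theorem, applied
to the quotients $\ke_j/A_j$, there is a coherent subsheaf $\ka\subset\ke$ whose image
in $\ke_j$ is $A_j$ for all $j$. By the Artin--Rees lemma,
$\ka\cap t^j\ke\subset t\ka$ for $j\gg0$. Hence $\ka/t\ka$ is a quotient of $A_j$, and
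belongs to $\bT$.

\smallskip

\textsc{Step 3 -- }\emph{We have $\ka=0$.}

Suppose the contrary. The sheaf $\ka$ is $R$-flat. Let $(\gamma,k)$ be the invariants
of its fibres. We have $\gamma\neq0$, because the generic fibre of $\ke$ is pure. If
$\gamma=\beta$ then $k\leq\chi$, which contradicts Lemma \ref{bounds}. So
$\gamma<\beta$ and $k\geq p(\gamma)$.

The generic fibre of $\ke$ has a quotient with invariants $(\beta-\gamma,\chi-k)$.
This is a closed condition on $M(p)$, so it also holds at some $\C$-point. Thus
$\chi-k\geq p(\beta-\gamma)$. We get $\chi\geq p(\gamma)+p(\beta-\gamma)$, which
contradicts (A2).

\smallskip

\textsc{Step 4 -- }\emph{The limit.}

Since $A_1=0$, there is an $n$ such that $T_{n+1}\subset t\ke_{n+1}$. Multiplication by
$t$ is an isomorphism $\ke_n\to t\ke_{n+1}$, so it maps $T_n$ onto $T_{n+1}$. Let
$\ke'\subset\ke$ be the inverse image of $T_n$. It is flat, it has the same generic
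fibre as $\ke$, and $t\ke'$ is the inverse image of $T_{n+1}$. Therefore
\[\ke'/t\ke'\ \subset\ \ke/t\ke'\ =\ \ke_{n+1}/\tau(\ke_{n+1}).\]
So the special fibre of $\ke'$ belongs to $\bF$. It is $p$-stable by Proposition
\ref{equiv}.
\end{proof}

Together with Corollary \ref{hom}, this proves Theorem A.

\section{Generic one-dimensional sheaves on del Pezzo surfaces}\label{generic}

In this chapter $S$ is a del Pezzo surface. Irreducibility results like Corollary
\ref{irred} are usually deduced from dimension estimates for sheaves on multiple
curves (\cite{LP}, \cite{Yu}). We also need non-integral classes, and we give a direct
argument. Its first step uses restriction to an anticanonical curve, a standard tool
in the Poisson geometry of moduli of sheaves.

\Ssect{Simple sheaves}{simple}

\begin{prop}\label{smooth}
Every simple one-dimensional sheaf $F$ on $S$ is a limit of line bundles on smooth
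irreducible curves. In particular $c(F)$ is integral.
\end{prop}

\begin{proof}
Let $\gamma=c(F)$ and $d=-K\cdot\gamma$. Let $\Gamma$ be a smooth anticanonical curve
which is not a component of $\sigma(F)$. It has genus 1.

The stack of torsion sheaves of length $d$ on $\Gamma$ is smooth, and the structure
sheaves of reduced divisors are dense in it. Its determinant morphism to
$\Pic^d(\Gamma)$ is equivariant for the translations of $\Gamma$, which act
transitively on $\Pic^d(\Gamma)$. So the fibre $\kz$ over $\gamma_{|\Gamma}$ is smooth
of codimension 1, and the reduced divisors are dense in $\kz$.

Restriction to $\Gamma$ defines a morphism to $\kz$ from a neighbourhood of $F$, which
is smooth. By the sequence $0\to F\otimes K\to F\to F_{|\Gamma}\to0$, the cokernel of
\[\Ext^1_S(F,F)\longrightarrow\Ext^1_S(F,F_{|\Gamma})
=\Ext^1_\Gamma(F_{|\Gamma},F_{|\Gamma})\]
embeds in $\Ext^2(F,F\otimes K)=\End(F)^*=\C$. So the image is the whole tangent space
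of $\kz$. The morphism is therefore smooth at $F$, hence open near $F$.

The linear system $|\gamma_{|\Gamma}|$ has dimension $d-1$. For $\gamma'<\gamma$, its
members which contain a divisor of class $\gamma'_{|\Gamma}$ form a subset of dimension
$d-2$. So $F$ is a limit of sheaves $F'$ such that $\sigma(F')\cap\Gamma$ lies in none
of these finitely many subsets. The curve $\sigma(F')$ is then integral, and $F'$ is
torsion free of rank 1 on it.

On an integral curve contained in a smooth surface, such a sheaf is a limit of line
bundles \cite{AIK}. Finally, a line bundle on a curve extends along any deformation of
the curve, and the general member of $|\gamma|$ is smooth.
\end{proof}

\Ssect{Pure sheaves}{pure}

\begin{prop}\label{gen}
Let $\kv$ be a non-empty open substack of the stack of pure sheaves on $S$, and $Y_0$ a
curve. Then $\kv$ contains a direct sum of sheaves with disjoint supports, each of
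which is of one of the following kinds:
\begin{itemize}
\item[(i)] a line bundle on a smooth irreducible curve which is not exceptional and not
a component of $Y_0$;
\item[(ii)] a sheaf with an increasing filtration whose factors are line bundles
$\ko_e(a_1),\dots,\ko_e(a_s)$ on an exceptional curve $e$, with
$a_1\geq\cdots\geq a_s$.
\end{itemize}
\end{prop}

\begin{proof}
Take a sheaf of $\kv$, and refine its Harder--Narasimhan filtration for the
polarization $-K$ to a filtration with stable factors $F_i$. For $i<j$ the slope of
$F_i$ is greater than that of $F_j\otimes K$, so this filtration is free. By
Proposition \ref{smooth} and Lemma \ref{lift}, some sheaf $F$ of $\kv$ has a free
filtration whose factors $F_1,\dots,F_r$ are line bundles on smooth irreducible curves
$C_1,\dots,C_r$. Choose $r$ minimal. By Lemma \ref{lift} again, we may suppose that the
non-exceptional $C_i$ are distinct and are not components of $Y_0$.

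Suppose that $C_i\cdot C_j>0$ for some $i<j$, and take $j-i$ minimal. For $i<k<j$ we
have $C_k\cdot C_j\leq0$, so $C_k\neq C_i$. We also have $C_k\cdot C_i\leq0$, so $C_k$
and $C_i$ are disjoint. Two consecutive factors with disjoint supports can be
exchanged, and the filtration remains free. So we may suppose that $j=i+1$.

Removing one term of the filtration, we get a free filtration in which one factor $G$
is an extension of $F_{i+1}$ by $F_i$. By Lemma \ref{types}, $G$ is a limit of line
bundles on $C_i+C_{i+1}$. By Lemma \ref{conn}, it is a limit of line bundles on smooth
irreducible curves. By Lemma \ref{lift}, this contradicts the minimality of $r$.

So for $i<j$ either $C_i$ and $C_j$ are disjoint, or they are the same exceptional
curve. In the second case the equality $\Hom(F_i,F_j\otimes K)=0$ means that
$\deg F_i\geq\deg F_j$.
\end{proof}

\begin{coro}\label{irred}
If $\gamma$ is integral, the stack of pure sheaves with invariants $(\gamma,k)$ is
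irreducible, and the line bundles on smooth curves are dense in it.
\end{coro}

\begin{proof}
By Lemma \ref{conn}, 1 we have $r=1$ in the preceding proof. The line bundles of given
degree on the smooth members of $|\gamma|$ form an irreducible family.
\end{proof}

\Ssect{Canonical decomposition of a class}{candec}

\begin{lemm}\label{can}
A non-zero effective class $\delta$ can be written in a unique way as a sum of integral
classes $\delta_i$ with $\delta_i\cdot\delta_j\leq0$ for $i\neq j$. Every expression of
$\delta$ as a sum of integral classes refines this one.
\end{lemm}

\begin{proof}
The existence follows from Proposition \ref{gen}. If an exceptional class $e$ occurs
$s>0$ times among the $\delta_i$, then $\delta\cdot e=-s$. If it does not occur, then
$\delta\cdot e\geq0$. The other $\delta_i$ are nef and mutually orthogonal. By the Hodge
index theorem, either there is at most one of them, or they are all equal to the same
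conic class. This proves uniqueness.

Every divisor of $|\delta|$ contains $se$ if $\delta\cdot e=-s<0$. After these multiples
are removed, what remains is zero, or a divisor in one of the classes $\delta_i$, or a
sum of fibres of a conic bundle. This proves the last assertion.
\end{proof}

We call $\delta=\sum\delta_i$ the \emph{canonical decomposition} of $\delta$. If $p$ is
admissible and $\delta<\beta$, then (A1) gives
\begin{equation}\label{pcan}
p(\delta)=\sum p(\delta_i).
\end{equation}

\begin{lemm}\label{elem}
Let $\beta$ be integral, $\gamma\in\Phi$, and let $\beta-\gamma=\sum\delta_i$ be the
canonical decomposition. Then every $\delta_i$ is elementary.
\end{lemm}

\begin{proof}
For a set $J$ of indices put $\gamma_J=\gamma+\sum_{j\in J}\delta_j$. If $i\notin J$,
then by Lemma \ref{conn}, 1
\[\gamma_J\cdot\delta_i=\beta\cdot\delta_i-\sum_{j\notin J}\delta_j\cdot\delta_i
\ \geq\ (\beta-\delta_i)\cdot\delta_i\ >\ 0 .\]
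By Lemma \ref{conn}, 2 and induction, all the $\gamma_J$ are integral. This applies to
$\beta-\delta_i$.
\end{proof}

\section{Classification of compact moduli spaces}\label{classif}

In this chapter $M$ is a compact moduli space of simple sheaves with invariants
$(\beta,\chi)$ on a del Pezzo surface $S$. By Chapter \ref{generic}, $\beta$ is
integral and $M$ is smooth and irreducible.

Consider the support morphism $\sigma:M\to|\beta|$. Its fibre over a general curve is a
non-empty proper open subset of a component of the Picard scheme of this curve, so it
is the whole component. Hence $\sigma$ is surjective, and by Stein factorization all
its fibres are connected.

\Ssect{The functions associated to a moduli space}{functions}

For $\gamma\in\Phi$, consider the free sequences $0\to A\to E\to B\to0$ with $E\in M$,
and put
\[m(\gamma)=\sup\{\chi(A)\ ;\ c(A)=\gamma\},\qquad
q(\gamma)=\inf\{\chi(B)\ ;\ c(B)=\gamma\}.\]

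\begin{lemm}\label{test}
Let $E\in M$, and let $L$ be a line bundle on a smooth irreducible curve $C$ of class
$\gamma\in\Phi$. Suppose that $C$ is exceptional, or has multiplicity 1 in $\sigma(E)$.
If $\Hom(L,E)\neq0$ then $\chi(L)\leq m(\gamma)$. If $\Hom(E,L)\neq0$ then
$\chi(L)\geq q(\gamma)$.
\end{lemm}

\begin{proof}
If $C$ has multiplicity 1, the saturation of $L$ in $E$, or the image of $E$ in $L$,
defines a free sequence, and the result follows.

Suppose that $C$ is exceptional. For every $a$, the group
$\Ext^1(\ko_C(a+1),\ko_C(a))$ is zero, because
$H^1(\ko_C(-1))=H^0(\ko_C(-2))=0$.

In the first case, take $a$ maximal such that there is an inclusion
$\ko_C(a)\subset E$. The quotient $B$ is pure. The above vanishing and the maximality
of $a$ give $\Hom(\ko_C(a+1),B)=0$. This space is dual to $\Ext^2(B,\ko_C(a))$, so the
sequence is free.

In the second case, take $a$ minimal such that there is a non-zero morphism
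$E\to\ko_C(a)$. It is surjective. In the same way its kernel $A$ satisfies
$\Hom(A,\ko_C(a-1))=0$, and the sequence is free.
\end{proof}

Since $\sigma$ is surjective, the lemma shows that the sets which define $m(\gamma)$
and $q(\gamma)$ are not empty. Since $M$ is a bounded family, $m(\gamma)$ and
$q(\gamma)$ are integers.

\begin{lemm}\label{sum}
Let $0\to A\to E\to B\to0$ be a free sequence with $E\in M$. Let $c(A)=\sum\alpha_i$ and
$c(B)=\sum\delta_j$ be the canonical decompositions. Then
\[\chi(A)\leq\sum m(\alpha_i),\qquad \chi(B)\geq\sum q(\delta_j).\]
\end{lemm}

\begin{proof}
Keeping $B$ fixed, we may suppose by Lemma \ref{lift} that $A$ has the form given in
Proposition \ref{gen}, with $Y_0=\sigma(B)$. The classes of the line bundles which occur
in it are the $\alpha_i$. Lemma \ref{test} applies to the summands of kind (i). It also
applies to the first factor of each summand of kind (ii), which has the largest degree.
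This gives the first inequality. For the second we deform $B$ and use the last factors.
\end{proof}

\Ssect{Consequences of separation}{separation}

\begin{prop}\label{mq}
We have $m(\gamma)<q(\gamma)$ for every $\gamma\in\Phi$.
\end{prop}

\begin{proof}
In the first three steps $\gamma$ is elementary. Put $n=\gamma\cdot(\beta-\gamma)$. We
consider the curves $Y=C+D$, where $C\in|\gamma|$ and $D\in|\beta-\gamma|$ are distinct,
smooth and irreducible, and we use the notations of \ref{two}. Let $I$ be the finite set
of types of the line bundles on such curves which belong to $M$.

\smallskip

\textsc{Step 1 -- }\emph{We have $m(\gamma)=\max I$ and $q(\gamma)=\min I+n$.}

A line bundle of type $k$ lies in two free sequences, with $\chi(A)=k$ and
$\chi(A')=k+n$. Conversely, consider a free sequence with middle term in $M$ and with
one end of class $\gamma$. By Corollary \ref{irred} and Lemma \ref{lift}, it can be
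deformed to one whose middle term $E\in M$ is supported on a curve $Y$ as above. By
Lemma \ref{types}, $a(E)$ and $a'(E)$ belong to $I$.

\smallskip

\textsc{Step 2 -- }\emph{The set $I$ is an interval.}

Line bundles extend along deformations of the curve. So we can fix a curve $Y$ on which
all the types of $I$ occur in $M$. Suppose that $\min I<k<\max I$ and $k\notin I$. By
Lemma \ref{types}, the fibre $\sigma^{-1}(Y)$ is the disjoint union of the two open
sets $\{a<k\}$ and $\{a'>k\}$. Both are non-empty, which contradicts the connectedness
of this fibre.

\smallskip

\textsc{Step 3 -- }\emph{The set $I$ does not contain both $k$ and $k-n$.}

The system $|\beta|$ has no base point. Let $\ky$ be the family over $\C[[t]]$ obtained
from the pencil joining $Y$ to a general member of $|\beta|$. This member avoids $Z$, so
$D$ is a Cartier divisor on $\ky$. Tensoring with $\ko_\ky(-D)_{|Y}$ is an isomorphism
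between the irreducible varieties of line bundles on $Y$ of Euler characteristic $\chi$
and of types $k$ and $k-n$.

If both types are in $I$, a general line bundle $L$ of type $k$ and its image both belong
to $M$. Extend $L$ to a line bundle $\kl$ on $\ky$. Then $\kl$ and $\kl(-D)$ are two
families in $M$ with the same generic fibre and different special fibres. This is
impossible, because $M$ is separated.

By Steps 2 and 3 we have $\max I-\min I<n$. So $m(\gamma)<q(\gamma)$.

\smallskip

\textsc{Step 4 -- }\emph{The general case.}

Let $\gamma\in\Phi$, and let $\beta-\gamma=\sum\delta_i$ be the canonical decomposition.
The $\delta_i$ are elementary by Lemma \ref{elem}. So Lemma \ref{sum} gives
\begin{equation}\label{chain}
m(\gamma)\ \leq\ \chi-\sum q(\delta_i)\ \leq\ \chi-\sum\big(m(\delta_i)+1\big)
\ <\ \chi-\sum m(\delta_i)\ \leq\ q(\gamma).
\end{equation}
\end{proof}

\Ssect{Consequences of compactness}{compactness}

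\begin{lemm}\label{limit}
Let $\ka$ be a flat family of pure sheaves parametrized by an irreducible variety $T$,
and $y:T\to|\beta|$ a morphism. Suppose that for general $t\in T$ there is an $E\in M$
with $\sigma(E)=y(t)$ and $\Hom(\ka_t,E)\neq0$. Then this holds for every $t\in T$. The
same is true with $\Hom(E,\ka_t)$.
\end{lemm}

\begin{proof}
By semicontinuity, these conditions define a closed subset of $T\times M$. Its image in
$T$ is closed, because $M$ is proper.
\end{proof}

\begin{prop}\label{adm}
The function $p=m+1$ is admissible and normalized.
\end{prop}

\begin{proof}
Suppose that (A1) fails, so that $m(\gamma)\geq\sum p(\gamma_i)$ for some decomposition
$\gamma=\sum\gamma_i$. Take a free sequence $0\to A\to E\to B\to0$, where $E\in M$ and
$A$ has invariants $(\gamma,m(\gamma))$. Choose smooth irreducible curves
$C_i\in|\gamma_i|$ such that the non-exceptional ones are distinct and are not components
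of $\sigma(B)$. Choose line bundles $L_i$ on $C_i$ with
\[\chi(L_i)>m(\gamma_i),\qquad \sum\chi(L_i)=m(\gamma).\]
By Corollary \ref{irred}, $\bigoplus L_i$ is a member of an irreducible family $\ka$ which
dominates the stack of pure sheaves with the invariants of $A$. By Lemma \ref{lift}, for
general $t$ some extension of $B$ by $\ka_t$ belongs to $M$. Apply Lemma \ref{limit} with
$y(t)=\sigma(\ka_t)+\sigma(B)$. We obtain $E'\in M$ with support $\sum C_i+\sigma(B)$,
such that $\Hom(L_i,E')\neq0$ for some $i$. This contradicts Lemma \ref{test}.

Next let $\beta=\sum\gamma_i$ be a decomposition, and let $k_i$ be any integers with sum
$\chi$. Choose smooth irreducible curves $C_i\in|\gamma_i|$, the non-exceptional ones
being distinct, and line bundles $L_i$ on $C_i$ with $\chi(L_i)=k_i$. By Corollary
\ref{irred}, $\bigoplus L_i$ is a member of an irreducible family whose general member is
in $M$. By Lemma \ref{limit}, there are sheaves $E,E'\in M$ with support $\sum C_i$ and
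indices $i$, $j$ such that $\Hom(L_i,E)\neq0$ and $\Hom(E',L_j)\neq0$. By Lemma
\ref{test} and Proposition \ref{mq},
\[k_i<p(\gamma_i)\quad\text{for some }i,\qquad
k_j\geq q(\gamma_j)\geq p(\gamma_j)\quad\text{for some }j .\]
The $k_i$ are arbitrary with sum $\chi$. So the first statement gives
$\chi<\sum p(\gamma_i)$, and the second gives $\chi>\sum(p(\gamma_i)-1)$. This is (A2).

Finally, \eqref{chain} and \eqref{pcan} give $p(\gamma)+p(\beta-\gamma)\leq\chi+1$, and
(A2) gives the opposite inequality.
\end{proof}

\Ssect{Proof of Theorem B}{endB}

\begin{prop}\label{equal}
We have $M=M(p)$, where $p=m+1$.
\end{prop}

\begin{proof}
Let $E\in M$, and let $T=\tau(E)$ be the subsheaf defined by $p$ in \ref{torsion}.
Suppose that $T\neq0$. By Lemma \ref{bounds} we have $c(T)<\beta$ and
$\chi(T)\geq p(c(T))$. The sheaf $E/T$ belongs to $\bF$, so it is pure, and
$\Hom(T,(E/T)\otimes K)=0$ by \eqref{FK}. Hence $0\to T\to E\to E/T\to0$ is free. Let
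$c(T)=\sum\delta_i$ be the canonical decomposition. By Lemma \ref{sum} and \eqref{pcan},
\[\chi(T)\leq\sum m(\delta_i)<\sum p(\delta_i)=p(c(T)),\]
a contradiction. So $M\subset M(p)$, by Proposition \ref{equiv}.

Now $M$ is open in $M(p)$. It is also closed, because $M$ is proper and $M(p)$ is
separated. Since $M(p)$ is irreducible by Corollary \ref{irred}, they are equal.
\end{proof}

Conversely, let $\beta$ be integral and let $p$ be any admissible function. Then $M(p)$
contains the line bundles on smooth curves. So it is a compact moduli space, by
Theorem A.

\begin{lemm}\label{extremal}
Let $\gamma$ be elementary and $\delta=\beta-\gamma$. Let $A$, $B$ be line bundles on
distinct smooth irreducible curves of classes $\gamma$, $\delta$, with
$\chi(A)=p(\gamma)-1$ and $\chi(B)=p(\delta)$. Then every non-split extension $E$ of $B$
by $A$ is $p$-stable.
\end{lemm}

\begin{proof}
We have $\chi(E)=\chi$ by (A2). The only proper non-zero pure quotients of $E$ are $B$ and
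the sheaf $A'$ of \ref{two}. By \eqref{length}, $\chi(A')\geq p(\gamma)$.
\end{proof}

Thus, for elementary $\delta$, the integer $p(\delta)$ is the least Euler characteristic
of a quotient of class $\delta$ of a sheaf of $M(p)$. So $M(p)$ determines $p$ on the
elementary classes. By (A3), \eqref{pcan} and Lemma \ref{elem}, a normalized function is
determined by its values on these classes. Hence $p\mapsto M(p)$ is injective on
normalized functions. It is surjective by Propositions \ref{adm} and \ref{equal}.

For an arbitrary admissible $p$ we have $M(p)=M(p_0)$, where $p_0$ is normalized and agrees
with $p$ on the elementary classes. This gives the last assertion of Theorem B. It remains
to show that $M(p)$ is fine.

\begin{lemm}\label{fine}
If there is an admissible function, then $(\beta,\chi)$ is primitive in
$\Pic(S)\oplus\Z$, and $M(p)$ carries a universal sheaf.
\end{lemm}

\begin{proof}
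Suppose that $(\beta,\chi)=r(\gamma,k)$ with $r\geq2$. Exceptional classes and conic classes
are primitive. So $\gamma$ is nef with $\gamma^2>0$, and $\gamma\in\Phi$. Then (A2) gives
$p(\gamma)-1<k<p(\gamma)$, which is absurd.

The lattice $\Pic(S)$ is unimodular. So the integers $\chi+L\cdot\beta$, for
$L\in\Pic(S)$, are coprime. Hence there is a class $u\in K(S)$ with $\chi(E\cdot u)=1$ for
all $E\in M(p)$. On the stack of $p$-stable sheaves, the determinant line bundle attached to
$u$ has weight 1. The tautological sheaf twisted by its inverse descends to
$M(p)\times S$ (cf.\ \cite{HL}, 4.6).
\end{proof}

\section{Properties and examples}\label{appl}

In this chapter, except in \ref{double}, $S$ is a del Pezzo surface and $\beta$ is an
integral class.

\Ssect{Linear functions}{linear}

Let $\ell:\Pic(S)\to\Q$ be a linear form with $\ell(\beta)=\chi$ and
$\ell(\gamma)\notin\Z$ for all $\gamma<\beta$. Then $p=\lceil\ell\rceil$ is admissible. By
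Proposition \ref{equiv} and Lemma \ref{bounds}, a pure sheaf $E$ with invariants
$(\beta,\chi)$ is $p$-stable if and only if $\chi(Q)>\ell(c(Q))$ for all quotients $Q$ with
$c(Q)<\beta$.

Identify $\ell$ with a rational divisor class, and choose a line bundle $L$ such that
$h=\ell+L$ is ample. The above condition says that $E\otimes L$ is stable for the
polarization $h$, and there are no strictly semi-stable sheaves with the invariants of
$E\otimes L$. So $M(\lceil\ell\rceil)$ is a Simpson space tensored with $L^{-1}$. In
particular it is projective \cite{Si}.

\Ssect{The projective plane}{plane}

We prove Corollary C. Here $\Phi=\{1,\dots,d-1\}$. Let $p$ be admissible. Define
$f:\Z/d\Z\to\Q$ by $f(0)=1$ and $f(k)=p(k)-k\chi/d$ for $0<k<d$. By (A2) we have
$f(k)+f(d-k)=1$.

We claim that $f(a+b)\leq f(a)+f(b)$ for $0<a,b<d$. If $a+b<d$ this is (A1), and if $a+b=d$
it is an equality. If $a+b>d$, apply (A2) to $d=(d-a)+(d-b)+(a+b-d)$. We get
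\[f(d-a)+f(d-b)+f(a+b-d)\leq2,\]
which is the claim.

Let $0<k<d$, and let $s$ be the order of $k$ in $\Z/d\Z$. Then $1=f(0)\leq sf(k)$, so
$f(k)>0$. Likewise $f(d-k)>0$, so $f(k)<1$. Thus $k\chi/d$ is never an integer, which means
that $d$ and $\chi$ are coprime, and $p(k)=\lceil k\chi/d\rceil$. Conversely, if $d$ and
$\chi$ are coprime, this function is admissible and defines the usual stability, by
\ref{linear}. Corollary C now follows from Theorem B.

\Ssect{Projectivity}{projectivity}

\begin{prop}\label{ample}
Suppose that $M=M(p)$ is projective. Then there is a linear form $\ell:\Pic(S)\to\Q$ with
$\ell(\beta)=\chi$, such that $p(\gamma)-1<\ell(\gamma)<p(\gamma)$ for every elementary class
$\gamma$ with $\gamma\cdot(\beta-\gamma)\geq2$.
\end{prop}

\begin{proof}
\textsc{Step 1 -- }\emph{Description of $H^2(M,\Q)$.}

We use the diagonal argument of Ellingsrud--Str\o mme \cite{ES} and Beauville \cite{Be}. Let
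$\ke$ be the universal sheaf of Lemma \ref{fine}. For $E,E'\in M$ we have $\Ext^2(E,E')=0$, by
\eqref{FK} and Corollary \ref{hom}. Take a locally free resolution
$0\to P_1\to P_0\to\ke\to0$, where $P_0$ is the exterior product of a vector bundle on $M$ and
a sufficiently negative line bundle on $S$. The spaces $\Hom(P_{i,E},E')$ form vector bundles
$V_i$ on $M\times M$. The kernel of $V_0\to V_1$ at $(E,E')$ is $\Hom(E,E')$. So this morphism
fails to be injective exactly on the diagonal, which has the expected codimension
$\beta^2+1$.

By the Porteous formula, $c_{\beta^2+1}(V_1-V_0)$ is a positive multiple of the class of the
diagonal. By Riemann--Roch, it follows that the K\"unneth components of $\ch(\ke)$ generate
the ring $H^*(M,\Q)$. They have even degrees. So every element of $H^2(M,\Q)$ is the degree 2
part $\xi_\alpha$ of $\mathrm{pr}_{M*}(\ch(\ke)\,\alpha)$, for some $\alpha\in H^*(S,\Q)$.

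Put $\theta_\alpha(F)=\int_S\ch(F)\alpha$. This is a linear function of the invariants of $F$.
For $\alpha=\ch(u)\operatorname{td}(S)$ we have $\theta_\alpha(\beta,\chi)=1$, and
$\xi_\alpha=0$ by the construction of $\ke$. So an ample class can be written $\xi_\alpha$
with $\theta_\alpha(\beta,\chi)=0$. We fix such an $\alpha$ and put $\theta=\theta_\alpha$.

\smallskip

\textsc{Step 2 -- }\emph{Lines of extensions.}

We may suppose that some $\gamma$ is as in the statement. Take $A$, $B$ as in Lemma
\ref{extremal}. Then $\dim\Ext^1(B,A)\geq2$. A line in the projective space of extensions
gives a family
\[0\to A\boxtimes\ko_{\P^1}(1)\to\kf\to B\boxtimes\ko_{\P^1}\to0\]
and an injective morphism $\P^1\to M$. The inverse image of $\ke$ is
$\kf\otimes\ko_{\P^1}(j)$ for some $j$. So the degree of $\xi_\alpha$ on this line is
$\theta(A)+j\theta(\beta,\chi)=\theta(A)$. Hence $\theta(\gamma,p(\gamma)-1)>0$. The same
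inequality for $\beta-\gamma$ gives $\theta(\gamma,p(\gamma))<0$. It follows that
$\theta(\gamma',k)=b\,(\ell(\gamma')-k)$ for all $(\gamma',k)$, with $b>0$ and $\ell$ linear.
This form $\ell$ has the required properties.
\end{proof}

Under the hypothesis of Theorem D, 2, these inequalities hold for all elementary classes. Since
$(\beta,\chi)$ is primitive, we can move $\ell$ slightly so that it satisfies the conditions of
\ref{linear}. Then $M(p)=M(\lceil\ell\rceil)$ by Theorem B. Conversely, Simpson spaces are
projective. This proves Theorem D, 2.

\Ssect{Betti numbers}{betti}

\begin{prop}
The Betti numbers of $M(p)$ depend only on $S$, $\beta$ and $\chi$.
\end{prop}

\begin{proof}
We use the usual Hall algebra computation (cf.\ \cite{Br}). Let $p$, $p'$ be admissible. Choose
an integer $N$ greater than $|\chi|$ and than all the values of $|p|$ and $|p'|$ on $\Phi$. Let
$\bG$ be the class of sheaves all of whose quotients $Q$ satisfy $\chi(Q)\geq-N\deg c(Q)$. It is
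closed under quotients and extensions. It contains $\bT$ and the $p$-stable sheaves, by Lemma
\ref{bounds} and Proposition \ref{equiv}. Its members with given invariants form a bounded family.

Let $w=(\beta,\chi)$. Let $\Lambda$ be the monoid of pairs $v=(\gamma,k)$, with $\gamma$ effective
or zero and $k\geq-N\deg\gamma$. Consider the commutative $\Q(z)$-algebra with basis $x^v$, for
$v\in\Lambda$, and product
\[x^vx^{v'}=z^{2\gamma\cdot\gamma'}x^{v+v'}.\]
We divide it by the ideal spanned by the $x^v$ with $w-v\notin\Lambda$. The quotient has finite
dimension.

For the remaining $v$, the sheaves with invariants $v$ in $\bG$, $\bT$ or $\bF\cap\bG$ form
constructible substacks of finite type. Indeed, $\bT$ contains no such sheaf of class $\beta$. A
sheaf of smaller class is in $\bT$ if and only if it has no quotient $Q$ with $c(Q)\in\Phi$ and
$\chi(Q)<p(c(Q))$. Finally, the subsheaves in $\bT$ of the members of a bounded family are bounded.
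Let $P_\bG$, $P_\bT$, $P_{\bF\cap\bG}$ be the generating functions of the virtual Poincar\'e series
of these substacks.

For $T\in\bT$ and $F\in\bF$ we have $\Ext^2(F,T)=0$, by \eqref{FK}. Hence
$\dim\Ext^1(F,T)-\dim\Hom(F,T)=c(F)\cdot c(T)$. The canonical sequences
$0\to\tau(G)\to G\to G/\tau(G)\to0$ therefore give $P_\bG=P_\bT P_{\bF\cap\bG}$, and
\[\log P_\bG=\log P_\bT+\log P_{\bF\cap\bG}.\]
By Lemma \ref{bounds} and (A2), $w$ is not a sum of invariants of sheaves of $\bT$. Nor is it a sum
of invariants of two or more non-zero sheaves of $\bF$. So the coefficient of $x^w$ in
$\log P_\bG$ is the virtual Poincar\'e polynomial of $M(p)$, divided by $z^2-1$. The same holds for
$p'$. Since $M(p)$ and $M(p')$ are smooth and proper, they have the same Betti numbers.
\end{proof}

This completes the proof of Theorem D.

\Ssect{Non-projective moduli spaces}{examples}

Suppose that $\beta$ is not divisible by 2, and take $\chi=2$. Put
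$\ell_0(\gamma)=2(K\cdot\gamma)/(K\cdot\beta)$, so that $0<\ell_0<2$ on $\Phi$. Call
$\{\gamma,\beta-\gamma\}$ a \emph{middle pair} if $\gamma$ is elementary and $\ell_0(\gamma)=1$. The
two members of such a pair are distinct.

\begin{lemm}\label{choice}
Choose one member of each middle pair. Put $p(\gamma)=2$ if $\ell_0(\gamma)>1$ or if $\gamma$ has been
chosen, and $p(\gamma)=1$ otherwise. Then $p$ is admissible.
\end{lemm}

\begin{proof}
Condition (A1) holds because $1\leq p\leq2$. Let $\beta=\sum\gamma_i$ be a decomposition. If two of its
terms had $p=2$, they would form a middle pair, which is impossible. So $\sum(p(\gamma_i)-1)<2$. If
$\sum p(\gamma_i)\leq2$, the decomposition has two terms, both with $p=1$. Again they would form a middle
pair, which is impossible.
\end{proof}

By Theorem B, different choices give different moduli spaces.

\begin{proof}[Proof of Theorem E]
Let $\beta=-2nK+\xi$. It is not divisible by 2, and it is ample for $n\gg0$. Fix a norm on the lattice
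$K^\perp$, which has rank $\rho-1$. There is an $\varepsilon>0$ with the following property. For $n\gg0$
and for $\eta\in K^\perp$ of norm at most $\varepsilon n$, the classes $-nK+\eta$ and $-nK+\xi-\eta$ are
ample, and their intersection number is at least 2. We obtain in this way $N$ middle pairs, with
$N\geq c_0n^{\rho-1}$ for some constant $c_0>0$.

Fix the choices in the other middle pairs. Lemma \ref{choice} gives $2^N$ compact fine moduli spaces. If
one of them is projective, then by Proposition \ref{ample} there is a linear form $\ell$ such that, in each
of the $N$ pairs, the chosen member has $\ell>1$ and the other has $\ell<1$. So the number of projective
ones is at most the number of chambers defined by $N$ affine hyperplanes in $\mathbb R^\rho$. This is at
most $(N+1)^\rho$.
\end{proof}

For an explicit example, take $S=\P^1\times\P^1$, $\beta=(5,5)$ and $\chi=2$. The middle pairs are
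$\{(1,4),(4,1)\}$ and $\{(2,3),(3,2)\}$. Choose $(4,1)$ and $(2,3)$. If $M(p)$ were projective, some linear
form would satisfy
\[\ell(1,4)<1,\qquad\ell(3,2)<1,\qquad\ell(2,3)>1 .\]
This is impossible, since $(1,4)+(3,2)=2\,(2,3)$. So $M(p)$ is a smooth compact fine moduli space of
dimension 51 which is not projective.

\Ssect{An example on a double curve}{double}

Let $C$ be a smooth projective curve of genus $g\geq2$, and $L$ a line bundle of degree $g-1$ on $C$ with
$H^0(L)=H^1(L)=0$. Let $S$ be a smooth projective surface containing $C$ with conormal bundle $L$, for
example the ruled surface $\P(\ko_C\oplus L)$. Then $Y=2C$ is a primitive double curve with associated line
bundle $L$, in the sense of \cite{Dr2}.

\begin{prop}
The line bundles on $Y$ whose restriction to $C$ has a given degree $k$ form a projective moduli space of
simple sheaves on $S$, isomorphic to $\Pic^k(C)$. None of them is semi-stable for any polarization, or
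$p$-stable for any admissible function $p$.
\end{prop}

\begin{proof}
The sequence $0\to L\to\ko_Y\to\ko_C\to0$ shows that these sheaves are simple, and that
$\Pic^k(Y)\simeq\Pic^k(C)$. The sheaf $\ko_Y(Y)$ is an extension of $L^{-2}$ by $L^{-1}$, so it has no
non-zero section. Hence $\Ext^1_S(E,E)=H^1(\ko_Y)$ for every line bundle $E$ on $Y$. The morphism from the
smooth variety $\Pic^k(Y)$ to the space of simple sheaves on $S$ is thus injective, and bijective on tangent
spaces. So it is an open immersion.

The quotient $E_{|C}$ has Euler characteristic $(\chi(E)-g+1)/2$, which is less than $\chi(E)/2$. So $E$ is
unstable for every polarization. It is not $p$-stable either, since (A2) gives $p([C])>\chi(E)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK} Altman, A., Iarrobino, A., Kleiman, S. \emph{Irreducibility of the
compactified Jacobian.} Real and complex singularities (Oslo, 1976), Sijthoff and
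Noordhoff (1977), 1--12.

\bibitem{AK} Altman, A., Kleiman, S. \emph{Compactifying the Picard scheme.}
Adv. Math. 35 (1980), 50--112.

\bibitem{Be} Beauville, A. \emph{Sur la cohomologie de certains espaces de modules de
fibr\'es vectoriels.} Geometry and analysis (Bombay, 1992), Tata Institute (1995), 37--40.

\bibitem{Br} Bridgeland, T. \emph{An introduction to motivic Hall algebras.}
Adv. Math. 229 (2012), 102--138.

\bibitem{DIRRT} Demonet, L., Iyama, O., Reading, N., Reiten, I., Thomas, H.
\emph{Lattice theory of torsion classes: beyond $\tau$-tilting theory.}
Trans. Amer. Math. Soc. Ser. B 10 (2023).

\bibitem{Dr1} Dr\'ezet, J.-M. \emph{Vari\'et\'es de modules alternatives.}
Ann. Inst. Fourier 49 (1999), 57--139.

\bibitem{Dr2} Dr\'ezet, J.-M. \emph{Faisceaux sans torsion et faisceaux quasi localement
libres sur les courbes multiples primitives.} Math. Nachr. 282 (2009), 919--952.

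\bibitem{ES} Ellingsrud, G., Str\o mme, S.A. \emph{Towards the Chow ring of the Hilbert
scheme of $\P^2$.} J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem{Es} Esteves, E. \emph{Compactifying the relative Jacobian over families of
reduced curves.} Trans. Amer. Math. Soc. 353 (2001), 3045--3095.

\bibitem{FPV1} Fava, M., Pagani, N., Viviani, F. \emph{A new class of compactified
Jacobians for families of reduced curves.} arXiv:2505.08609.

\bibitem{FPV2} Fava, M., Pagani, N., Viviani, F. \emph{A complete theory of smoothable
compactified Jacobians of nodal curves.} arXiv:2412.03532.

\bibitem{FHWZ} Fernandez Herrero, A., Wei\ss mann, D., Zhang, X. \emph{There are no exotic
compact moduli of sheaves on a curve.} arXiv:2504.11155.

\bibitem{Ha} Harbourne, B. \emph{Anticanonical rational surfaces.}
Trans. Amer. Math. Soc. 349 (1997), 1191--1208.

\bibitem{HL} Huybrechts, D., Lehn, M. \emph{The geometry of moduli spaces of sheaves.}
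Second edition, Cambridge University Press (2010).

\bibitem{La} Langton, S. \emph{Valuative criteria for families of vector bundles on
algebraic varieties.} Ann. of Math. 101 (1975), 88--110.

\bibitem{LP} Le Potier, J. \emph{Faisceaux semi-stables de dimension 1 sur le plan
projectif.} Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.

\bibitem{PT} Pagani, N., Tommasi, O. \emph{Stability conditions for line bundles on nodal
curves.} Forum Math. Sigma 12 (2024).

\bibitem{Si} Simpson, C. \emph{Moduli of representations of the fundamental group of a
smooth projective variety I.} Publ. Math. IHES 79 (1994), 47--129.

\bibitem{Vi} Viviani, F. \emph{On the classification of fine compactified Jacobians of
nodal curves.} arXiv:2310.20317.

\bibitem{WZ} Wei\ss mann, D., Zhang, X. \emph{A stacky approach to identifying the
semistable locus of bundles.} arXiv:2302.09245.

\bibitem{Yu} Yuan, Y. \emph{Sheaves on non-reduced curves in a projective surface.}
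arXiv:2111.10071.

\end{thebibliography}

\end{document}
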